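\documentclass{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\bBun}{\mathbf{Bun}}
\DeclareMathOperator{\bBibun}{\mathbf{Bibun}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{note}{Note}[section]

\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Classification of bibundles]{On the classification of bibundles}
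\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murray, Roberts and Stevenson classified bibundles for a crossed module $t\colon G\to H$ by homotopy classes of maps over $H/t(G)$, assuming that certain local sections exist. We remove these assumptions and show that the classification holds if and only if $t$ is a fibration onto its image. Otherwise there is no classifying space of this kind, and we compute the discrepancy. The condition always holds when $G$ is locally compact and $\sigma$-compact, and for the automorphisms of a von Neumann factor it is equivalent to fullness. The theory is developed for arbitrary topological groupoids, and we show that a Lie groupoid has such a classifying space exactly when it is regular.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Non-abelian gerbes are built from bibundles, which are the principal bundles that can be multiplied \cite{ACJ,Breen}. Given a crossed module $t\colon G\to H$, an $(H,G)$ bibundle is a principal $G$ bundle $P\to M$ with an equivariant map $P\to H$. This map descends to a \emph{type map} $M\to H/t(G)$, which is preserved by isomorphisms but can be changed by a homotopy. Ordinary homotopy classes of maps are therefore too coarse to classify bibundles. Murray, Roberts and Stevenson \cite[Theorems 3.11, 3.12 and 3.15]{MRS} found a remedy, which is to allow only homotopies that keep the type fixed. For paracompact $M$ they obtained an isomorphism of groups
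\begin{equation}\label{eq:MRS}
\pi_0\bBibun_{(H,G)}(M)\cong [M,EG\times_G H]_{H/t(G)}.
\end{equation}

Their standing hypothesis is that $G\to G/\ker(t)$ and $H\to H/t(G)$ have local sections, where $G/\ker(t)$ is identified with the subgroup $t(G)$ of $H$. This excludes natural examples even in the basic case $H=\Aut(G)$. It fails for some compact groups, and for every connected Lie group whose inner automorphisms do not form a closed subgroup. On the other hand \eqref{eq:MRS} cannot hold without some hypothesis. Our aim is to determine exactly when it holds and what replaces it when it does not.

We show in Theorem~\ref{thm:main} that for every crossed module of topological groups there is an exact sequence of groups
\[
1\to D(M)\to \pi_0\bBibun_{(H,G)}(M)\to [M,EG\times_G H]_{H/t(G)}\to 1,
\]
where $D(M)$ is the group of null-homotopic maps $M\to t(G)$ modulo those that lift to $G$. The isomorphism \eqref{eq:MRS} holds for all paracompact $M$ if and only if $G\to t(G)$ has the homotopy lifting property for paracompact spaces. When this fails, no other choice of classifying space, over any other base, can repair it. We then decide the condition in three settings.
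\begin{enumerate}
\item It holds whenever $G$ is locally compact and $\sigma$-compact, with no restriction on $H$ or $t$ (Theorem~\ref{thm:lc}).
\item For Banach--Lie groups with $G$ separable, it holds if and only if the derivative of $t$ has closed range (Theorem~\ref{thm:banach}).
\item For the crossed module $U(\cN)\to\Aut(\cN)$ of a factor $\cN$ with separable predual, it holds if and only if $\cN$ is full (Theorem~\ref{thm:factor}).
\end{enumerate}
The criterion does not depend on the group structure, and we prove it for principal bundles over any topological groupoid, with the orbit space in place of $H/t(G)$ (Theorem~\ref{thm:groupoid}). For a Lie groupoid it turns out to be equivalent to regularity, that is, to the dimension of the orbits being locally constant (Theorem~\ref{thm:lie}).

Groupoid bundles have been classified up to concordance since the work of Haefliger \cite{Hae}; see also \cite{Noohi}. Concordance is in general coarser than isomorphism, as is pointed out in \cite{MRS,Ste}. Besides \eqref{eq:MRS}, classifications up to isomorphism are known for groups \cite{Dold}, for fibrewise groups \cite{CJ,RS} and for transitive groupoids \cite{FSW}. These all rest on sufficient conditions. We have not found a necessary and sufficient condition, the exact sequence above, or the four theorems deciding the condition in the literature. The partition of unity arguments we use are classical, and other borrowed ideas are credited where they occur.

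Section~\ref{sec:groupoids} sets up groupoid bundles and proves the general criterion. Section~\ref{sec:bibundles} specialises to bibundles, derives the exact sequence and treats the three classes of crossed modules. Lie groupoids occupy Section~\ref{sec:lie}, and the conclusion records what we leave open.

\section{Groupoid bundles}\label{sec:groupoids}

Maps are continuous and $I=[0,1]$. Topological groups and paracompact spaces are Hausdorff, but other spaces, in particular orbit spaces, need not be. We use freely that closed subspaces of a paracompact space $M$, and the product $M\times I$, are paracompact.

\subsection{$\Gamma$ bundles and their types}

Let $\Gamma$ be a topological groupoid with objects $\Gamma_0$, arrows $\Gamma_1$, and domain and range maps $d,r\colon\Gamma_1\to\Gamma_0$. The product $\gamma\gamma'$ is defined when $d(\gamma)=r(\gamma')$.

\begin{definition}[cf.\ \cite{Hae,MM}]
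A \emph{$\Gamma$ bundle} on $M$ consists of a map $P\to M$ with local sections, a \emph{structure map} $\psi\colon P\to\Gamma_0$, and a continuous right action of $\Gamma$ on the fibres. Here $p\gamma$ is defined when $\psi(p)=r(\gamma)$, and $\psi(p\gamma)=d(\gamma)$. We require $(p,\gamma)\mapsto(p,p\gamma)$ to be a homeomorphism $P\times_{\Gamma_0}\Gamma_1\to P\times_M P$.
\end{definition}

Equivariant maps are understood to preserve structure maps. An equivariant map $P\to Q$ covers a map $F$ of the base spaces and identifies $P$ with $F^*Q$. We write $\pi_0\bBun_\Gamma(M)$ for the set of isomorphism classes of $\Gamma$ bundles on $M$.

\begin{example}\label{ex:T}
A map $f\colon M\to\Gamma_0$ defines a bundle
\[
T(f)=\{(m,\gamma)\in M\times\Gamma_1\mid f(m)=r(\gamma)\},\qquad \psi(m,\gamma)=d(\gamma).
\]
A section $\sigma$ of a bundle $P$ gives an isomorphism $T(\psi\sigma)\to P$ by $(m,\gamma)\mapsto\sigma(m)\gamma$. It follows that $T(f)\cong T(f')$ if and only if there is a map $\gamma\colon M\to\Gamma_1$ with $r\gamma=f$ and $d\gamma=f'$.
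\end{example}

Fix a map $q\colon\Gamma_0\to X$ with $qd=qr$. The main case is the projection to the orbit space. For a bundle $P\to M$ the map $q\psi$ descends to the \emph{type map} $\phi_P\colon M\to X$.

Given a map $Y\to X$, a homotopy $M\times I\to Y$ is \emph{over $X$} if its composite with $Y\to X$ is independent of $s\in I$. We write $[M,Y]_X$ for the set of all maps $M\to Y$ modulo such homotopies. Similarly, a bundle $P$ on $M\times I$ is a \emph{concordance over $X$} if $\phi_P(m,s)$ is independent of $s$. Bundles isomorphic to its two ends $P_0$ and $P_1$ are then \emph{concordant over $X$}.

\subsection{Homotopy of groupoid bundles}

\begin{definition}\label{def:lifting}
We say $\Gamma$ has the \emph{lifting property over $X$} if, for every paracompact $Z$ and every homotopy $c\colon Z\times I\to\Gamma_0$ over $X$, there is a map $\gamma\colon Z\times I\to\Gamma_1$ with
\[
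r\gamma(z,s)=c(z,s),\qquad d\gamma(z,s)=c(z,0).
\]
It has the \emph{local lifting property over $X$} if, for each such $c$, every point of $Z\times I$ has a neighbourhood $N\times J$ carrying a map $\gamma$ to $\Gamma_1$ such that $r\gamma=c$ and $d\gamma(z,s)$ is independent of $s\in J$.
\end{definition}

The gluing in the next proof is the usual one for principal bundles \cite[Chapter 4]{Hus}.

\begin{proposition}\label{prop:homotopy}
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has the lifting property over $X$.
\item $\Gamma$ has the local lifting property over $X$.
\item If $M$ is paracompact, every concordance $P$ over $X$ on $M\times I$ is isomorphic to $P_0\times I$.
\item On a paracompact space, bundles concordant over $X$ are isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2) and (3) implies (4). Assume (4) and let $c$ be as in Definition~\ref{def:lifting}. Put $c'(z,s,u)=c(z,su)$. Then $T(c')$ is a concordance over $X$ between the two bundles on $Z\times I$ defined by $c(z,0)$ and $c(z,s)$. They are therefore isomorphic, and Example~\ref{ex:T} gives (1).

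Now assume (2) and let $P$ be as in (3). Each point of $M\times I$ has a neighbourhood $Z\times J'$, with $Z$ closed and $J'$ a compact interval, on which $P$ has a section $\sigma$. Apply (2) to the homotopy $\psi\sigma$. On a smaller neighbourhood $N\times J$ we get a section $\sigma\gamma$ for which $\psi(\sigma\gamma)=d\gamma$ is independent of $s$. So $P|_{N\times J}$ is pulled back from $N$.

By compactness of $I$, each point of $M$ has an open neighbourhood $N$ and a subdivision $0=s_0<\dots<s_k=1$ such that each $P|_{N\times[s_{j-1},s_j]}$ is pulled back from $N$. Composing these identifications gives $P|_{N\times I}\cong P_0|_N\times I$.

Cover $M$ by such sets $N_i$ and choose a locally finite partition of unity $\chi_i$ with $\chi_i$ supported in $N_i$. Define an equivariant map $\theta_i\colon P\to P$ as follows. Over $N_i\times I$ it is
\[
(p,s)\mapsto\bigl(p,\max(s-\chi_i(m),0)\bigr),\qquad p\in (P_0)_m,
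\]
in terms of the product structure, and elsewhere it is the identity. Order the indices totally and compose the $\theta_i$ in that order. Locally on $M$ this is a finite composite, so it is continuous and equivariant. Since $\sum\chi_i=1$ it covers $(m,s)\mapsto(m,0)$. Hence $P\cong P_0\times I$.
\end{proof}

\subsection{Classifying theory for groupoid bundles}

A map $Y\to M$ is \emph{shrinkable} if it has a section whose composite with the projection is homotopic to $\id_Y$ over $M$. We use Dold's theorem that a map which is shrinkable over each member of a numerable open cover is shrinkable \cite[Corollary 3.2]{Dold}. Call a $\Gamma$ bundle $E\to B$ \emph{universal} if $\psi\colon E\to\Gamma_0$ is shrinkable. For bibundles this is the hypothesis of \cite[Theorem 3.11]{MRS}. We recall the construction of Milnor and Haefliger.

\begin{lemma}[\cite{Hae}, {\cite[Proposition 6.1]{Noohi}}]
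Every topological groupoid has a universal bundle.
\end{lemma}

\begin{proof}
Let $E$ consist of the formal sums $e=\sum_{n\geq0}w_n\gamma_n$. The weights $w_n\geq0$ are almost all zero and add to $1$, and the arrows $\gamma_n$, recorded only when $w_n>0$, have a common domain $\psi(e)$. Let $\Gamma$ act by right multiplication, with set of orbits $B$. Give $E$ the coarsest topology making the $w_n$ and $\gamma_n$ continuous where defined, and $B$ the coarsest doing the same for the $w_n$ and $\gamma_m\gamma_n^{-1}$. Over $\{w_n>0\}$ there is a section choosing the representative in which $\gamma_n$ is an identity, and if $e'=e\gamma$ then $\gamma=\gamma_n^{-1}\gamma_n'$. So $E\to B$ is a $\Gamma$ bundle.

Let $S_n\colon E\to E$ move each term of index at least $n$ up one place. Transferring the weight $w_n$ linearly from place $n$ to place $n+1$ is a homotopy from $S_{n+1}$ to $S_n$. Run it during $[2^{-n-1},2^{-n}]$, and use the identity at time $0$. Each place is unchanged near time $0$, so this is a continuous homotopy over $\Gamma_0$ from $\id_E$ to $S_0$. Finally transfer all the weight linearly to the vacant place $0$, with the identity arrow of $\psi(e)$.
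\end{proof}

Fix a universal bundle $E\to B$ and regard $B$ as a space over $X$ by $\phi_E$. The next argument is Dold's, in the form given to it in \cite{MRS}.

\begin{proposition}\label{prop:concordance}
Let $M$ be paracompact. Every $\Gamma$ bundle on $M$ is isomorphic to $F^*E$ for some $F\colon M\to B$. Two maps $M\to B$ are homotopic over $X$ if and only if the bundles they induce are concordant over $X$.
\end{proposition}

\begin{proof}
For a bundle $P\to M$ let $Y=(P\times_{\Gamma_0}E)/\Gamma$. If $\sigma$ is a section of $P$ over an open set $U$, then $(m,e)\mapsto[\sigma(m),e]$ identifies $Y|_U$ with the pullback $U\times_{\Gamma_0}E$ of $E\to\Gamma_0$ along $\psi\sigma$. This shows that sections of $Y$ correspond to equivariant maps $P\to E$, and that $Y$ is shrinkable over $U$. By Dold's theorem $Y\to M$ is shrinkable. Hence an equivariant map $P\to E$ exists, and any two are homotopic through equivariant maps. The induced homotopy $M\times I\to B$ is over $X$, since its composite with $\phi_E$ is $\phi_P$ at all times. This proves the first claim, and shows that maps inducing isomorphic bundles are homotopic over $X$.

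A homotopy over $X$ pulls $E$ back to a concordance over $X$. Conversely a concordance over $X$ from $F_0^*E$ to $F_1^*E$ is induced by a map $M\times I\to B$, which is necessarily a homotopy over $X$. Its ends are homotopic over $X$ to $F_0$ and $F_1$ by the previous paragraph.
\end{proof}

We therefore have a natural surjection
\[
\kappa\colon\pi_0\bBun_\Gamma(M)\to[M,B]_X,\qquad F^*E\mapsto[F],
\]
whose fibres are the classes of concordance over $X$. If $\kappa$ is not injective one might hope to do better with other spaces. To discuss this we make the following definition.

\begin{definition}
A \emph{fibrewise classifying space} for $\Gamma$ is any map of spaces $B'\to X'$ together with bijections $\pi_0\bBun_\Gamma(M)\cong[M,B']_{X'}$, natural in the paracompact space $M$.
\end{definition}

\begin{theorem}\label{thm:groupoid}
Let $\Gamma$ be a topological groupoid.
\begin{enumerate}
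\item The map $\kappa$ is a bijection for every paracompact $M$ if and only if $\Gamma$ has the lifting property over $X$.
\item $\Gamma$ has a fibrewise classifying space if and only if it has the lifting property over its orbit space.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions~\ref{prop:homotopy} and~\ref{prop:concordance}, and gives one direction of (2). For the other, let $B'\to X'$ be a fibrewise classifying space and $P$ a concordance over the orbit space, represented by $F\colon M\times I\to B'$. The fibres of $P$ at $(m,s)$ and $(m,0)$ have the same type, so they are isomorphic as bundles on a point. By naturality $F(m,s)$ and $F(m,0)$ define the same element of $[\mathrm{pt},B']_{X'}$, and so have the same image in $X'$. Thus $F$ is a homotopy over $X'$. By naturality again $P_0\cong P_1$, and Proposition~\ref{prop:homotopy} applies.
\end{proof}

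\begin{note}
If $d=r$ and $X=\Gamma_0$, homotopies in $\Gamma_0$ over $X$ are constant and the lifting property is automatic. This is the case of groups and fibrewise groups. If $X$ is a point, part (1) says exactly when concordant $\Gamma$ bundles are always isomorphic.
\end{note}

\subsection{Plaques}

The topology which an orbit inherits from $\Gamma_0$ may be much coarser than the one coming from the arrows, as for a dense line in a torus. The next lemma shows that homotopies often cannot detect the difference. It adapts the familiar countability argument for leaves of foliations. We use Sierpi\'nski's theorem that if a compact interval is a countable union of disjoint closed sets, then only one of them is non-empty \cite[Theorem 6.1.27]{Eng}.

\begin{lemma}\label{lem:plaques}
Suppose each point of $\Gamma_0$ has a neighbourhood $W$ with an equivalence relation $R\subset W\times W$ such that
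\begin{enumerate}
\item the equivalence classes are closed in $W$,
\item each orbit of $\Gamma$ meets only countably many classes, and
\item there is a map $\lambda\colon R\to\Gamma_1$ with $r\lambda(y,x)=y$ and $d\lambda(y,x)=x$.
\end{enumerate}
Then $\Gamma$ has the lifting property over its orbit space.
\end{lemma}

\begin{proof}
Let $c\colon Z\times I\to\Gamma_0$ be a homotopy over the orbit space. A point $(z_0,s_0)$ has a neighbourhood $N\times J$, with $J$ a compact interval, which $c$ maps into some such $W$. For $z\in N$ the path $c(z,-)$ lies in one orbit, so the preimages of the classes divide $J$ into countably many disjoint closed sets. Hence $c(z,J)$ lies in a single class. Now $\gamma(z,s)=\lambda(c(z,s),c(z,s_0))$ verifies the local lifting property, which suffices by Proposition~\ref{prop:homotopy}.
\end{proof}

\section{Bibundles}\label{sec:bibundles}

A continuous homomorphism $t\colon G\to H$ defines a groupoid $\Gamma$ with
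\[
\Gamma_0=H,\qquad\Gamma_1=H\times G,\qquad r(h,g)=h,\qquad d(h,g)=ht(g).
\]
Its orbit space is $H/t(G)$. A $\Gamma$ bundle is a principal $G$ bundle $P$ with a map $\psi\colon P\to H$ such that $\psi(pg)=\psi(p)t(g)$. We write $G_1=\ker(t)$, and \emph{we always give $t(G)$ the subspace topology from $H$}.

\begin{definition}
We say $t$ is a \emph{fibration onto its image} if every homotopy $c\colon Z\times I\to t(G)$, with $Z$ paracompact and $c(z,0)=1$, lifts to a map $Z\times I\to G$.
\end{definition}

Multiplying a lift by a map $Z\to G$ shows that this is the homotopy lifting property of $G\to t(G)$ for paracompact spaces. It is also equivalent to the lifting property of $\Gamma$ over $H/t(G)$. Indeed, for a homotopy $c$ in $H$ over $H/t(G)$, a map $\gamma=(c,g)$ as in Definition~\ref{def:lifting} amounts to a lift $g$ of $c(z,s)^{-1}c(z,0)$.

\begin{example}\label{ex:sections}
If $G\to t(G)$ has a section near $1$, then $t$ is a fibration onto its image. For $s$ near $s_0$ and $z$ near $z_0$ we can apply the section to $c(z,s)^{-1}c(z,s_0)$, and this gives the local lifting property. In particular the crossed modules considered in \cite{MRS} satisfy our condition.
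\end{example}

\subsection{Classifying theory for bibundles}

Now let $(H,G)$ be a \emph{crossed module}. Thus $H$ acts continuously on $G$ by automorphisms $\alpha(h)$, with $t(\alpha(h)g)=ht(g)h^{-1}$ and $\alpha(t(g))=\Ad(g)$. Then $G_1$ is central, $t(G)$ is normal, and the $\Gamma$ bundles are the $(H,G)$ \emph{bibundles}. If $EG$ is Milnor's contractible $G$ space, then $EG\times H\to EG\times_GH$ is a universal bibundle.

We recall from \cite{Breen} and \cite[Section 2.1 and Lemma 3.2]{MRS} the product of bibundles, whose construction needs no hypothesis on $t$. A bibundle has a left $G$ action $gp=p\,\alpha(\psi(p))^{-1}(g)$. The product $P\otimes Q$ is the quotient of $P\times_MQ$ by $(pg,p')\sim(p,gp')$, with structure map $\psi(p)\psi(p')$. It makes $\pi_0\bBibun_{(H,G)}(M)$ a group with identity $T(1)$, and type maps multiply.

The product of the canonical sections of $T(f)$ and $T(f')$ shows that $T(f)\otimes T(f')\cong T(ff')$. So
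\[
T\colon\Map(M,H)\to\pi_0\bBibun_{(H,G)}(M)
\]
is a homomorphism. By Example~\ref{ex:T} its kernel consists of the maps that lift to $G$.

\begin{definition}
Let $\Map_0(M,t(G))$ be the group of maps $M\to t(G)$ which are homotopic in $t(G)$ to the constant map $1$. The \emph{defect} $D(M)$ is its quotient by the normal subgroup of those that lift to $G$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $(H,G)$ be any crossed module of topological groups and $E\to B$ a universal bibundle, for instance $EG\times H\to EG\times_GH$. For every paracompact $M$ there is a unique group structure on $[M,B]_{H/t(G)}$ for which
\[
1\to D(M)\xrightarrow{\,T\,}\pi_0\bBibun_{(H,G)}(M)\xrightarrow{\,\kappa\,}[M,B]_{H/t(G)}\to1
\]
is an exact sequence of groups. Moreover the following are equivalent.
\begin{enumerate}
\item $t$ is a fibration onto its image.
\item $\kappa$ is an isomorphism for every paracompact $M$.
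\item $(H,G)$ bibundles have a fibrewise classifying space.
\end{enumerate}
\end{theorem}

\begin{proof}
The product of two concordances over $H/t(G)$ is another. By Proposition~\ref{prop:concordance} the fibres of the surjection $\kappa$ are therefore the classes of a congruence. This gives the unique group structure making $\kappa$ a homomorphism. We have seen that $T$ is injective on $D(M)$. If $c$ is a homotopy in $t(G)$ from $1$ to $f$, then $T(c)$ is a concordance over $H/t(G)$ from $T(1)$ to $T(f)$, so $T(f)\in\ker(\kappa)$.

Conversely let $P$ be a concordance over $H/t(G)$ with $P_0\cong T(1)$. As a principal $G$ bundle $P$ is isomorphic to $P_0\times I$, so it has a section $\sigma$. The bundle $P_0$ has a section $\sigma_0$ with $\psi\sigma_0=1$. Write $\sigma_0(m)=\sigma(m,0)g(m)$ and replace $\sigma(m,s)$ by $\sigma(m,s)g(m)$. Then $c=\psi\sigma$ satisfies $c(m,0)=1$, and it takes values in $t(G)$ because the type of $P$ is $1$. Hence $P_1\cong T(c(-,1))$ with $c(-,1)\in\Map_0(M,t(G))$. This proves exactness. The equivalence of (1), (2) and (3) is Theorem~\ref{thm:groupoid}.
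\end{proof}

\begin{note}
When the topological group $B(H,G)$ of \cite{MRS} is available as a model for $B$, the group structure in the theorem is pointwise multiplication, by \cite[Proposition 3.14]{MRS}. With Example~\ref{ex:sections} this recovers \eqref{eq:MRS}. The map $H\to H/t(G)$ need not have local sections.
\end{note}

\begin{example}\label{ex:discrete}
Let $t$ be the identity map from $\RR$ with the discrete topology to $\RR$, with trivial action. Then $D(M)$ is the group of continuous real functions modulo the locally constant ones, so \eqref{eq:MRS} fails for $M=I$. Here $G\to G/G_1$ and $H\to H/t(G)$ both have sections. The identification of $G/G_1$ with $t(G)$ made in \cite{MRS} is thus an essential part of the hypothesis there.
\end{example}

\subsection{Bibundles on an interval}

Every path in $t(G)$ starting at $1$ belongs to $\Map_0(I,t(G))$, so if $D(I)=1$ all such paths lift. This has a consequence for families.

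\begin{lemma}\label{lem:sequence}
Suppose $D(I)=1$. If $c_n$ are paths in $t(G)$ which start at $1$ and converge uniformly to $1$, then $c_n(1)=t(g_n)$ for some sequence $g_n\to1$ in $G$.
\end{lemma}

\begin{proof}
Define a path $c$ by $c(0)=1$ and by running along $c_n$ and back again during $[\frac1{n+1},\frac1n]$. It is continuous by uniform convergence, so it has a lift $g$. Put $g_n=g(0)^{-1}g(m_n)$, where $m_n$ is the midpoint of the $n$th interval.
\end{proof}

We will use two results on quotient maps. The map $G\to G/L$ is a Hurewicz fibration if $G$ is locally compact and $L$ is closed, by a theorem of Skljarenko \cite{Skl}. It is also one if $G$ is paracompact and $L$ is a locally compact pro-Lie subgroup, by a theorem of Kramer and Murat Garc\'ia \cite{KM}, who also reprove Skljarenko's result. Locally compact abelian groups are pro-Lie.

\begin{proposition}\label{prop:interval}
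Let $(H,G)$ be a crossed module with $G$ paracompact, $G_1$ locally compact and $H$ metrizable. If $\kappa$ is an isomorphism for $M=I$, it is an isomorphism for every paracompact $M$.
\end{proposition}

\begin{proof}
We have $D(I)=1$. Let $\bar t\colon G/G_1\to t(G)$ be the induced continuous bijection and $U$ a neighbourhood of $1$ in $G/G_1$. There is a neighbourhood $V$ of $1$ in $H$ such that every path in $V\cap t(G)$ starting at $1$ lies in $\bar t(U)$. Otherwise there would be paths $c_n$ starting at $1$ and converging uniformly to $1$ with $c_n(1)\notin\bar t(U)$, contrary to Lemma~\ref{lem:sequence}.

Let $c\colon Z\times I\to t(G)$ be a homotopy starting at $1$, and put $\bar c=\bar t^{-1}c$. Each $\bar c(z_0,-)$ is continuous, since paths lift. For $z$ near $z_0$ the path $s\mapsto c(z_0,s)^{-1}c(z,s)$ lies in $V$, so $\bar c(z_0,s)^{-1}\bar c(z,s)\in U$ for all $s$. As $U$ is arbitrary, $\bar c$ is continuous. It lifts to $G$ by \cite{KM}, and Theorem~\ref{thm:main} applies.
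\end{proof}

\subsection{Locally compact groups}

The next lemma asks for a section over a set which need not be a neighbourhood of $1$ in $t(G)$. The special case that a Lie group acquires no new paths when its topology is weakened goes back to Gleason and Palais \cite{GP}.

\begin{lemma}\label{lem:closed}
Let $t\colon G\to H$ be a continuous homomorphism, with $G$ separable or $\sigma$-compact. Suppose $C=C^{-1}\subset t(G)$ is closed in $H$, that $t^{-1}(C)$ is a neighbourhood of $1$, and that $t$ has a continuous section $\mu\colon C\to G$. Then $t$ is a fibration onto its image.
\end{lemma}

\begin{proof}
Replacing $\mu$ by $\mu(1)^{-1}\mu$ we may assume $\mu(1)=1$. Choose a symmetric neighbourhood $O$ of $1$ in $G$ with $t(O)t(O)\subset C$. Then choose a neighbourhood $V$ of $1$ in $H$ with $\mu(C\cap V^{-1}V)\subset O$, so that
\begin{equation}\label{eq:small}
C\cap V^{-1}V\subset t(O).
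\end{equation}
For $h\in H$ put $W=hV$ and $R=\{(y,x)\in W\times W\mid y^{-1}x\in C\}$. This relation is reflexive and symmetric, and it is transitive by \eqref{eq:small} and the choice of $O$. Its classes $W\cap yC$ are closed in $W$.

Countably many translates $g_kO$ cover $G$, so an orbit $h't(G)$ is the union of the sets $h't(g_k)t(O)$. Each of these meets at most one class, because $t(O)^{-1}t(O)\subset C$. Finally $\lambda(y,x)=(y,\mu(y^{-1}x))$ is an arrow with range $y$ and domain $x$. Lemma~\ref{lem:plaques} now applies.
\end{proof}

\begin{theorem}\label{thm:lc}
Let $(H,G)$ be a crossed module in which $G$ is locally compact and $\sigma$-compact. Then for every paracompact $M$ there is an isomorphism of groups
\[
\pi_0\bBibun_{(H,G)}(M)\cong[M,EG\times_GH]_{H/t(G)}.
\]
\end{theorem}

\begin{proof}
The group $G/G_1$ is locally compact and $\sigma$-compact, and the induced homomorphism $\bar t\colon G/G_1\to H$ is injective. Let $C$ be the image of a compact symmetric neighbourhood of $1$. Then $C$ is closed in $H$ and $\bar t^{-1}$ is continuous on it. By Lemma~\ref{lem:closed}, a homotopy $Z\times I\to t(G)$ starting at $1$, with $Z$ paracompact, lifts to $G/G_1$. By Skljarenko's theorem it lifts further to $G$. Now apply Theorem~\ref{thm:main}.
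\end{proof}

Example~\ref{ex:discrete} shows that $\sigma$-compactness cannot be omitted. Taking $H=\Aut(G)$ with its Braconnier topology gives the bibundles in the original sense, that is, bundles with commuting principal left and right $G$ actions.

\begin{corollary}
For every $\sigma$-compact locally compact group $G$ and every paracompact $M$, the group of isomorphism classes of $G$ bibundles on $M$ is $[M,EG\times_G\Aut(G)]_{\Out(G)}$.
\end{corollary}

\begin{example}
Let $G=\CC^2\rtimes\RR$ be the Mautner group, where $s\in\RR$ acts by $(e^{is},e^{i\theta s})$ with $\theta$ irrational. Its centre is trivial, but $\Ad(s_n)\to\id$ for some $s_n\to\infty$. So $G\to\Ad(G)$ is a continuous bijection which is not a homeomorphism, and $\Ad(G)$ is not closed in $\Aut(G)$. Neither $G\to\Ad(G)$ nor $\Aut(G)\to\Out(G)$ has local sections, yet the corollary applies. It also applies to $G=SU(2)^{\mathbb N}$, for which $G\to G/Z(G)$ has no local sections \cite{KM}.
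\end{example}

\subsection{Banach--Lie groups}

In infinite dimensions there is a genuine restriction, although it is weaker than asking for $t(G)$ to be closed.

\begin{theorem}\label{thm:banach}
Let $(H,G)$ be a crossed module of Banach--Lie groups with $G$ separable, and let $t'\colon\mathfrak g\to\mathfrak h$ be the derivative of $t$. If $t'$ has closed range, then $\kappa$ is an isomorphism for every paracompact $M$. Otherwise $D(I)\neq1$ and there is no fibrewise classifying space.
\end{theorem}

\begin{proof}
Put $\mathfrak a=t'(\mathfrak g)$ and suppose it is closed. By the Bartle--Graves theorem \cite{BG}, the surjection of Banach spaces $\mathfrak g\to\mathfrak a$ has a continuous right inverse $\beta$, not necessarily linear. For small $\epsilon$, the exponential map is a homeomorphism from $\{y\in\mathfrak a\mid\|y\|\leq\epsilon\}$ onto a closed symmetric subset $C$ of $H$. Since $t\circ\exp=\exp\circ\,t'$, the set $t^{-1}(C)$ is a neighbourhood of $1$, and $\exp y\mapsto\exp\beta(y)$ is a section over $C$. Lemma~\ref{lem:closed} and Theorem~\ref{thm:main} give the first claim.

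Now suppose $D(I)=1$ and let $y_n\to0$ in $\mathfrak a$. Lemma~\ref{lem:sequence}, applied to the paths $\exp(sy_n)$, gives $g_n\to1$ with $t(g_n)=\exp y_n$. For large $n$ we can write $g_n=\exp x_n$ with $x_n\to0$, and then $t'(x_n)=y_n$ because $\exp$ is injective near $0$. So the continuous bijection $\mathfrak g/\ker(t')\to\mathfrak a$ has a continuous inverse. Hence $\mathfrak a$ is complete, and therefore closed.
\end{proof}

\begin{example}
Let $H$ be the unitary group of $\ell^2$ with the norm topology. If $G$ is the normal subgroup of unitaries that differ from $1$ by a compact operator, then \eqref{eq:MRS} holds. If compact operators are replaced by trace class operators, with the trace norm, there is no fibrewise classifying space.
\end{example}

\subsection{Von Neumann algebras}

Let $\cN$ be a factor with separable predual $\cN_*$. Give $U(\cN)$ the strong topology and $\Aut(\cN)$ the $u$-topology, in which $\theta_n\to\id$ when $\|\omega\circ\theta_n-\omega\|\to0$ for all $\omega\in\cN_*$. Both are Polish groups, and $\Ad\colon U(\cN)\to\Aut(\cN)$ is a crossed module with kernel $U(1)$; see \cite{KLW}. Following Connes \cite{Con}, $\cN$ is \emph{full} if the inner automorphisms form a closed subgroup. The proof below adapts his use of centralizing sequences.

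\begin{theorem}\label{thm:factor}
For the crossed module $(\Aut(\cN),U(\cN))$, the map $\kappa$ is an isomorphism for every paracompact $M$ if $\cN$ is full. Otherwise $D(I)\neq1$ and there is no fibrewise classifying space.
\end{theorem}

\begin{proof}
Fix a faithful normal state $\varphi$. The norm $\|x\|_\varphi=\varphi(x^*x)^{1/2}$ defines the strong topology on bounded sets. If $\cN$ is full, $\Ad$ is open onto its image by the open mapping theorem for Polish groups. Then $\Ad(u)\mapsto u\,|\varphi(u)|/\varphi(u)$ is a section near the identity, and Example~\ref{ex:sections} applies.

Conversely suppose $D(I)=1$, and let $\Ad(u_n)\to\id$. For $x\in\cN$ and $\omega\in\cN_*$ write $[x,\omega](y)=\omega(yx-xy)$. For a unitary $u$ we have
\[
\|\omega\circ\Ad(u)-\omega\|=\|[u,\omega]\|=\|[u^*,\omega]\|.
\]
Let $(a_n)$ be the sequence of real parts, or of imaginary parts, of the $u_n$. Then $\|a_n\|\leq1$ and $\|[a_n,\omega]\|\to0$. From $\|[a_n^k,\omega]\|\leq k\|[a_n,\omega]\|$ and the exponential series we get $\|[e^{isa_n},\omega]\|\leq3\|[a_n,\omega]\|$ for $s\in I$. So the paths $\Ad(e^{isa_n})$ converge uniformly to the identity. By Lemma~\ref{lem:sequence} there are $\zeta_n\in U(1)$ with $\zeta_ne^{ia_n}\to1$, and hence $|\varphi(e^{ia_n})|\to1$.

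Let $\nu_n$ be the spectral measure of $a_n$ in the state $\varphi$. It is supported in $[-1,1]$, and $1-\cos x\geq x^2/3$ for $|x|\leq2$. Therefore
\[
1-|\varphi(e^{ia_n})|^2=\iint\bigl(1-\cos(x-y)\bigr)\,d\nu_n(x)\,d\nu_n(y)\geq\tfrac23\,\|a_n-\varphi(a_n)\|_\varphi^2 .
\]
Applying this to both the real and the imaginary parts gives
\[
1-|\varphi(u_n)|^2=\|u_n-\varphi(u_n)\|_\varphi^2\to0.
\]
So $u_n|\varphi(u_n)|/\varphi(u_n)\to1$ strongly. We have shown that the continuous bijection from $U(\cN)/U(1)$ to the group of inner automorphisms is a homeomorphism. That group is therefore Polish, and hence closed in $\Aut(\cN)$.
\end{proof}

\begin{example}
The classification holds for the free group factors, which are full. It fails for the hyperfinite factors of types $\mathrm{II}_1$ and $\mathrm{III}_1$, which are not. The second of these gives the crossed module used for the stringor bundle in \cite{KLW}.
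\end{example}

\section{Lie groupoids}\label{sec:lie}

Let $\Gamma$ be a Lie groupoid. We take $\Gamma_0$ and $\Gamma_1$ to be finite dimensional and second countable, with $\Gamma_1$ possibly non-Hausdorff. Bundles and homotopies remain continuous. Write $T\!f$ for the derivative of a smooth map $f$. The \emph{anchor} $\rho_x$ is the restriction of $T\!r$ to the kernel of $T\!d$ at the identity arrow $1_x$.

We recall some standard facts \cite[Chapters 5 and 6]{MM}. Translation by an arrow $\gamma$ shows that
\begin{equation}\label{eq:anchor}
T\!r(\ker T_\gamma d)=\im\rho_{r(\gamma)},\qquad T\!d(\ker T_\gamma r)=\im\rho_{d(\gamma)}.
\end{equation}
The rank of $\rho$ is constant on each orbit and equals its dimension. The groupoid is \emph{regular} if this rank is locally constant, and then $\im\rho$ is the tangent bundle of a foliation. Since $d$ is a submersion, each identity arrow lies in an \emph{adapted chart}. In such a chart arrows are pairs $(x,v)$, with $v$ in a Euclidean ball, $d(x,v)=x$ and $1_x=(x,0)$.

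\subsection{The regular case}

\begin{proposition}\label{prop:regular}
A regular Lie groupoid has the lifting property over its orbit space.
\end{proposition}

\begin{proof}
Let $W_1$ be a foliation chart about $x_0$, with transverse coordinate $w$. By \eqref{eq:anchor}, $w\circ r$ is locally constant on each $d^{-1}(x)\cap r^{-1}(W_1)$. This manifold has countably many components, so each orbit meets only countably many level sets of $w$.

The relation $R_1=\{(y,x)\in W_1\times W_1\mid w(y)=w(x)\}$ is a manifold of dimension $\dim\Gamma_0+\rank\rho_{x_0}$. In a small adapted chart about $1_{x_0}$ we have $w(r(x,v))=w(x)$, so $(r,d)$ maps the chart into $R_1$. Its rank at $1_{x_0}$ is $\dim R_1$, so it has a section $\lambda$ near $(x_0,x_0)$. For a small enough neighbourhood $W$ of $x_0$, Lemma~\ref{lem:plaques} applies to $R=R_1\cap(W\times W)$.
\end{proof}

\subsection{The singular case}

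The following example shows what goes wrong when the dimension of the orbits jumps.

\begin{example}
For the action of $U(1)$ on $\CC$, put $c(x,s)=xe^{is/x}$ for $0<x\leq1$ and $c(0,s)=0$. This is a homotopy over the orbit space. It does not lift, since $e^{i/x}$ has no limit at $0$.
\end{example}

To obtain the same behaviour in general we first pass to a slice.

\begin{lemma}\label{lem:slice}
If some non-regular Lie groupoid has the lifting property over its orbit space, then there is one which in addition has objects $x_n\to x_0$ with $\rho_{x_0}=0$ and $\rho_{x_n}\neq0$ for $n\geq1$.
\end{lemma}

\begin{proof}
Let $x_0$ be a point near which the rank of $\rho$ is not constant. Choose a submanifold $S$ through $x_0$ with $T_{x_0}S$ complementary to $\im\rho_{x_0}$, small enough that $T_xS+\im\rho_x=T_x\Gamma_0$ for all $x\in S$. By the second equation in \eqref{eq:anchor}, $r\colon d^{-1}(S)\to\Gamma_0$ is a submersion. So the arrows with both ends in $S$ form a Lie groupoid, which inherits the lifting property. Its anchor at $x$ has image $T_xS\cap\im\rho_x$, of dimension $\rank\rho_x-\rank\rho_{x_0}$.

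Submersions are open, so the orbits through any neighbourhood of $x_0$ in $S$ cover a neighbourhood of $x_0$ in $\Gamma_0$. Hence the rank of $\rho$ is not constant on any neighbourhood of $x_0$ in $S$.
\end{proof}

\begin{proposition}\label{prop:singular}
A Lie groupoid with the lifting property over its orbit space is regular.
\end{proposition}

\begin{proof}
Suppose not, and take $\Gamma$ and $x_n\to x_0$ as in Lemma~\ref{lem:slice}. Use an adapted chart about $1_{x_0}$ and coordinates about $x_0$, so that $\rho_x=\partial_vr(x,0)$ is a matrix depending smoothly on $x$. Differentiating right translation by the inverse of $(x,v)$ gives
\[
\partial_vr(x,v)=\rho_{r(x,v)}\,Q(x,v),
\]
where $Q$ is a smooth matrix function with $Q(x,0)=1$. Restrict to $x$ in a small closed ball about $x_0$ and to $|v|\leq\delta_0$, so that $\rho$ and $Q$ are bounded and Lipschitz wherever they are evaluated. The constants $K_i$ below are independent of $x$ and $v$.

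The path $y(u)=r(x,uv)$ satisfies $|y'(u)|\leq K_0|v|\,(\|\rho_x\|+|y(u)-x|)$. By Gronwall's inequality,
\begin{equation}\label{eq:upper}
|r(x,v)-x|\leq K_1|v|\,\|\rho_x\|.
\end{equation}
It follows that
\[
\|\partial_vr(x,v)-\rho_x\|\leq\|\rho_{r(x,v)}-\rho_x\|\,\|Q(x,v)\|+\|\rho_x\|\,\|Q(x,v)-1\|\leq K_2|v|\,\|\rho_x\|,
\]
and on integrating,
\begin{equation}\label{eq:lower}
|r(x,v)-x-\rho_xv|\leq K_2|v|^2\|\rho_x\|.
\end{equation}

Fix $0<\delta\leq\delta_0$ with $K_2\delta\leq\frac12$, and discard the finitely many $x_n$ outside the ball. Choose $v_n$ with $|v_n|=\delta$ and $|\rho_{x_n}v_n|=\delta\|\rho_{x_n}\|$, and put $c_n(s)=r(x_n,sv_n)$. This path lies in the orbit of $x_n$. Since $\rho_{x_n}\to0$, \eqref{eq:upper} shows that $c_n\to x_0$ uniformly, while \eqref{eq:lower} gives
\begin{equation}\label{eq:far}
|c_n(1)-x_n|\geq\tfrac12\delta\|\rho_{x_n}\|.
\end{equation}

Let $Z=\{1,2,\dots,\infty\}$ be a convergent sequence with its limit. Define a homotopy over the orbit space by
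\[
c(2n,s)=c_n(s),\qquad c(2n-1,s)=x_n,\qquad c(\infty,s)=x_0,
\]
and let $\gamma$ be a lift. The arrow $\eta_n=\gamma(2n,1)\gamma(2n-1,1)^{-1}$ has domain $x_n$ and range $c_n(1)$, and it converges to $\gamma(\infty,1)\gamma(\infty,1)^{-1}=1_{x_0}$. So for large $n$ we have $\eta_n=(x_n,v_n')$ with $v_n'\to0$. By \eqref{eq:far} and \eqref{eq:upper},
\[
\tfrac12\delta\|\rho_{x_n}\|\leq K_1|v_n'|\,\|\rho_{x_n}\|.
\]
As $\rho_{x_n}\neq0$, this is impossible for large $n$.
\end{proof}

Combining Propositions~\ref{prop:regular} and~\ref{prop:singular} with Theorem~\ref{thm:groupoid} gives our last result.

\begin{theorem}\label{thm:lie}
A Lie groupoid $\Gamma$ has a fibrewise classifying space if and only if it is regular. In that case, if $X$ is the orbit space and $E\to B$ is a universal bundle, pullback induces a bijection
\[
[M,B]_X\cong\pi_0\bBun_\Gamma(M)
\]
for every paracompact $M$.
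\end{theorem}

\begin{example}
The theorem classifies up to isomorphism the bundles for the holonomy groupoid of any foliation, however badly behaved its leaf space. It also shows that the groupoid of a smooth Lie group action has no fibrewise classifying space unless the dimension of the orbits is locally constant.
\end{example}

\section{Conclusion}

Whether bibundles can be classified by fibrewise homotopy depends only on the homotopy lifting property of $G\to t(G)$. Neither local triviality of this map nor any separation property of $H/t(G)$ is required.

In each of our counterexamples for crossed modules the failure can be seen on the unit interval. Proposition~\ref{prop:interval} explains this when the kernel is locally compact, and we do not know whether that assumption can be dropped for Polish crossed modules. We have also considered only continuous bundles, and only bibundles rather than bibundle gerbes, for whose classification see \cite{BS,Ste}.

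\end{document}
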